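\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}

\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\odeg}{\overline{deg}}

\begin{document}

\title[The constant term in the genus bound]
{On the constant term in the genus bound for a curve in a projective 3\,-fold}
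\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^r$ be a factorial threefold of degree $n$ with isolated singularities, whose hyperplane class generates the Picard group. Di Gennaro, Rapagnetta and Sabatino proved that curves of very large degree $d$ in $X$ obey the genus bound given by complete intersections, up to an additive constant. We prove this in every degree, with a constant $O(n^3)$. If $X$ is a smooth Calabi-Yau or Fano threefold, or a complete intersection, we obtain the sharp bound from an explicit degree on. In particular, the Castelnuovo bound conjecture for the arithmetic genus holds for $d\geq 21n$ on every Calabi-Yau threefold as above. In general the sharp bound is false, even for smooth $X$, and the constant is not $O(n)$.
\end{abstract}
\maketitle

\section{Introduction}

Since Halphen and Noether, one expects the curves of largest genus in a variety to be complete intersections on a surface of least degree. We study how exactly this expectation is met on a threefold. We work over $\CC$, and a {\it curve} is any projective scheme of dimension $1$. Its arithmetic genus is $p_a(C)=1-\chi(\cO_C)$.

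\smallskip
$\bullet$ We begin with the case of surfaces.

\smallskip
Let $S\subset\PP^r$ be a smooth surface of degree $s$, and let $C\subset S$ be a curve of degree $d$. Adjunction and the Hodge Index Theorem give
\begin{equation}\label{hodge}
p_a(C)\leq \frac{d^2}{2s}+\frac12K_S\cdot C+1 .
\end{equation}
For singular surfaces in $\PP^3$ this inequality is part of the theory of Halphen and Noether \cite{Harris}, \cite[Lemma 4.1]{Liu}. For singular complete intersection surfaces of higher codimension it is known up to an additive constant \cite{D}, \cite[Proposition 2.6]{DRS}; see also \cite{Tramel}. Whether it holds exactly is posed as an open question in \cite[Remark 2.7, $(ii)$]{DRS}, already for $C$ integral and $d\gg s$.

\smallskip
$\bullet$ We pass to threefolds. Throughout, we consider the following hypothesis.

\smallskip
$(*)$ {\it $X\subset\PP^r$ is a projective factorial threefold of degree $n\geq2$, its singularities are isolated, and $\Pic X$ is generated by the hyperplane class $H$.}

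\smallskip
The omitted case $X=\PP^3$ is classical. Let $\pi_X$ be the genus of a general curve section of $X$. For a curve $C\subset X$ of degree $d$, define the {\it excess} $e(C)$ by
\begin{equation}\label{excess}
p_a(C)=\frac{d^2}{2n}+\frac{d}{2n}(2\pi_X-2-n)+1+e(C).
\end{equation}
The intersection of $X$ with a general hyperplane and a general hypersurface has excess $0$. So the best bound one can hope for is $e(C)\leq 0$. For Calabi-Yau threefolds this is the geometric form of the {\it Castelnuovo bound conjecture} \cite[Conjecture 1.1]{Liu}, \cite[Conjecture 1.1]{LLPZ}.

Liu \cite{Liu} obtained a bound with the right quadratic term. Di Gennaro, Rapagnetta and Sabatino obtained the right linear term as well.

\begin{theorem}\cite[Theorem 1.3]{DRS}\label{old}
Assume $(*)$. Put $\nu=\frac43n(n+1)$ and $M(n)=\frac{n^2}{2}\left[\frac23(n+1)+4+2\nu^6\right]^2$. Every curve $C\subset X$ of degree $d>M(n)$ satisfies $1+e(C)\leq4\nu^6$.
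\end{theorem}

Here $M(n)$ has order $n^{26}$ and the constant has order $n^{12}$. The constant drops to $n^4$ when $d>6n^2M(n)^2$ \cite[Corollary 3.2]{DRS}. In this last range, the same authors later proved $e(C)\leq0$ for the five families of complete intersection Calabi-Yau threefolds, and $e(C)\leq\frac{11}{24}n+3$ for all smooth Calabi-Yau threefolds satisfying $(*)$ \cite{DRS2}. For smooth threefolds of Picard number one, Li, Liu, Perry and Zhao \cite{LLPZ} obtained a bound in every degree. For a Calabi-Yau threefold satisfying $(*)$ it reads $e(C)\leq660n$. The sharp bound is also known on threefolds satisfying the Bayer-Macr\`i-Toda inequality; see the introduction of \cite{Liu}.

\smallskip
$\bullet$ We now state our results. Write $K_X\sim kH$, so that $2\pi_X-2=(k+2)n$, and set
$$
b=k+5,\qquad d_0=3n(b+2)=6\pi_X+15n-6 .
$$
From $0\leq\pi_X\leq\binom{n-1}{2}$ we get $2\leq b\leq n$.

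\begin{theorem}\label{main}
Assume $(*)$, and let $C\subset X$ be a curve of degree $d$.

\smallskip
1) For every $d\geq1$ one has $e(C)\leq\frac32nb(b+2)\leq\frac32n^2(n+2)$.

\smallskip
2) Suppose that $X$ is a smooth Calabi-Yau or Fano threefold, or that $X$ is a complete intersection of hypersurfaces in a homogeneous variety $M\subseteq\PP^r$ (for instance $M=\PP^r$). If $d\geq d_0$, then
$$
p_a(C)\leq\frac{d^2}{2n}+\frac{d}{2n}(2\pi_X-2-n)+1 .
$$
This bound is attained whenever $n$ divides $d$.
\end{theorem}

\begin{corollary}\label{cy}
Let $X\subset\PP^r$ be a smooth threefold of degree $n$ with $K_X\sim0$ and $\Pic X=\ZZ H$. Every curve $C\subset X$ of degree $d\geq21n$ satisfies
$$
p_a(C)\leq\frac{d^2}{2n}+\frac d2+1 .
$$
The Gopakumar-Vafa invariant $\mathsf{GV}_{g,d}$ of $X$ vanishes for $d\geq26n$ and $g>\frac{d^2}{2n}+\frac d2+1$.
\end{corollary}

No hypothesis is made here on the singularities of the hyperplane sections of $X$, or on $h^0(\cO_X(1))$. One might expect part 2) of Theorem \ref{main} to hold for every $X$. This is false.

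\begin{theorem}\label{counter}
For every $\gamma>0$ there is a smooth threefold $X\subset\PP^8$ satisfying $(*)$ which contains curves of arbitrarily large degree with $e(C)>\gamma n$.
\end{theorem}

Along the way we answer the question on surfaces recalled above, for all curves and all degrees.

\begin{theorem}\label{ci}
Let $M\subseteq\PP^r$ be a smooth projective variety such that $T_M(1)$ is globally generated. Let $S\subset M$ be an integral surface which is a complete intersection of hypersurfaces in $M$. Then (\ref{hodge}) holds for every curve $C\subset S$.
\end{theorem}

The proof of Theorem \ref{main} has two parts. The first reduces the problem to curves on a hyperplane section $S$. We split curves along surfaces as in \cite{Liu} and \cite{DRS}, but we find these surfaces by Reider's method \cite{Reider} on $X$ itself, without projecting to $\PP^3$.

The second part treats $S$, which need not be normal. We reduce modulo $p$ and pull back by Frobenius, so that the error terms in Castelnuovo's method become negligible. This use of Frobenius goes back to Gieseker \cite{Gieseker}, and it is applied to $\ch_3$ and to the genus problem in \cite{LLPZ}. In our setting it bounds the excess by a difference of two variances, which we control by differentiating. On a Calabi-Yau threefold, a positive excess then forces the ideal of $C$ in $S$ to be far from invertible. By Riemann-Roch it also produces two large linear systems on $S$, and we show that these two facts are incompatible. Products of sections of a rank one sheaf and of its dual are also used in \cite{DRS2}.

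We do not prove the Castelnuovo bound conjecture for $d<21n$, nor when the generator of $\Pic X$ is not very ample.

\section{The genus of a curve on a singular surface.}

This section contains the proof of Theorem \ref{ci}, and a finer statement for surfaces in a threefold, Proposition \ref{criterion}. Both rest on Lemma \ref{frob}.

\begin{notations}\label{notfrob}
$(i)$ Let $M\subseteq\PP^r$ be smooth of dimension $c+2$. Let $S\subset M$ be an integral surface of degree $s$ and sectional genus $\pi$, cut out by sections $f_i$ of $\cO_M(a_i)$, where $a_i\geq 1$ and $1\leq i\leq c$. For a curve $C\subset S$ of degree $d$ put
$$
e_S(C)=p_a(C)-1-\frac12K_S\cdot C-\frac{d^2}{2s}.
$$
If $S$ is a hyperplane section of a threefold satisfying $(*)$, then $e_S(C)=e(C)$.

\smallskip
$(ii)$ We spread these data out over a finitely generated subring of $\CC$. We then pass to general geometric fibres of arbitrarily large characteristic $p$, keeping the same letters. The hypotheses and the numerical invariants are preserved. The constants implied by $O(\cdot)$ do not depend on $p$.

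The absolute Frobenius $\Fr$ of $M$ is flat. We have $\Fr^*\cO_C=\cO_M/\cI_C^{[p]}$, where $\cI^{[p]}$ denotes the ideal generated by the $p$-th powers of the sections of $\cI$.

\smallskip
$(iii)$ For $u\in U=\{0,\dots,p-1\}^c$ put $\ell(u)=\sum a_iu_i$. The graded ring of $\cO_M/\cI_S^{[p]}$ for the $\cI_S$-adic filtration is
$$
\cT=\bigoplus_{u\in U}\cO_S(-\ell(u))\,z^u,
$$
where $z_i$ is the class of $f_i$ and $z_i^p=0$. Let $\cE\subset\cT$ be the graded ideal of $\cI_C^{[p]}/\cI_S^{[p]}$ for the induced filtration. Then $\cT/\cE$ and $\Fr^*\cO_C$ have the same Hilbert polynomial.

A local vector field $\vartheta$ on $M$ preserves $\cI_C^{[p]}$ and $\cI_S^{[p]}$, and it maps $\cI_S^m$ to $\cI_S^{m-1}$. Hence
\begin{equation}\label{deriv}
\cE\ \text{ is stable under the $\cO_S$-linear operator }\ \sum_i\vartheta(f_i)\frac{\partial}{\partial z_i}.
\end{equation}

\smallskip
$(iv)$ Let $\Sigma$ be a general hyperplane section of $S$, chosen after $p$. It is an integral curve. Put $\cE_\Sigma=\cE|_\Sigma\subset\cT|_\Sigma$. The {\it slope} of a torsion-free sheaf $\mathcal A$ on $\Sigma$ is $\chi(\mathcal A)/\operatorname{rk}\mathcal A-\chi(\cO_\Sigma)$. Means $\EE$ and variances of functions on $U$ or on $[0,1]$ refer to the uniform probability measure.
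\end{notations}

\begin{lemma}\label{frob}
Suppose that $\cE_\Sigma$ has a filtration with semistable torsion-free quotients. Suppose that their slopes, repeated according to the ranks, are the numbers $-s\,t(u)$, $u\in U$, with $t(u)\geq0$. Then
$$
e_S(C)\leq\frac{s}{2p^2}\left(\Var t-\Var\ell\right)+O(1/p).
$$
\end{lemma}

\begin{proof}
Frobenius multiplies $\ch_i$ by $p^i$. By Riemann-Roch on $M$, the sheaf $\Fr^*\cO_C$ has degree $p^{c+1}d$, and
\begin{equation}\label{rr}
-\chi\left((\Fr^*\cO_C)(-1)\right)=p^{c+2}\left(p_a(C)-1-\tfrac12K_M\cdot C\right)+O(p^{c+1}).
\end{equation}
In particular $\cE_\Sigma$ has colength $p^{c+1}d$ in $\cT|_\Sigma$. This gives
\begin{equation}\label{mean}
\EE t=\EE\ell+\frac{pd}{s},\qquad\text{where}\quad \EE\ell=\frac{p-1}{2}\sum a_i .
\end{equation}

Let $\mathcal A$ be semistable on $\Sigma$, of rank $\rho$ and slope $\mu$. If $\mu<0$ then $h^0(\mathcal A)=0$. Subtracting smooth points, we get $h^0(\mathcal A)\leq\rho(\mu+1)$ for $\mu\geq0$. In both cases $h^1(\mathcal A)\leq\rho(\max\{-\mu,0\}+\pi)$. Moreover, $h^1(\mathcal A)=0$ for $\mu>2\pi-2$, by duality.

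Since $H^0(\cE(-1))=0$, restriction to $\Sigma$ now yields
$$
\chi(\cE(-1))\leq h^2(\cE(-1))\leq\sum_{i\geq0}h^1(\cE_\Sigma(i))
\leq\sum_{u\in U}\left(\frac s2\,t(u)^2+O(t(u)+1)\right).
$$
By (\ref{mean}) the error terms add up to $O(p^{c+1})$. We also have $\chi(\cT(-1))=\sum_u\frac s2\ell(u)^2+O(p^{c+1})$. Subtracting, and using (\ref{rr}), we obtain
$$
p_a(C)-1-\tfrac12K_M\cdot C\leq\frac{s}{2p^2}\left(\EE t^2-\EE\ell^2\right)+O(1/p).
$$
The lemma follows from (\ref{mean}) and from $K_S\cdot C=K_M\cdot C+d\sum a_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ci}]
Let $K$ be the function field of $\Sigma$. For $\tau\in\mathbb R$, consider the part of the Harder-Narasimhan filtration of $\cE_\Sigma$ with slopes $\geq-s\tau$. Its generic fibre is a $K$-subspace $W_\tau$ of $K[z]/(z_1^p,\dots,z_c^p)$, and $W_\tau=0$ for $\tau<0$.

Multiplication by $z_i$ is a map $\cE_\Sigma(-a_i)\to\cE_\Sigma$. By (\ref{deriv}), each section of $T_M(1)$ gives a map $\cE_\Sigma(-1)\to\cE_\Sigma$. Since $S$ is smooth at the generic point of $\Sigma$, the $K$-span of these maps contains every $\partial/\partial z_i$. Therefore
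$$
z_iW_\tau\subset W_{\tau+a_i},\qquad\frac{\partial}{\partial z_i}W_\tau\subset W_{\tau+1}.
$$

Let $t(u)$ be the least $\tau$ such that $z^u$ is the lexicographic leading monomial of an element of $W_\tau$. The space $W_\tau$ has exactly $\dim W_\tau$ leading monomials, so Lemma \ref{frob} applies to $t$. Suppose that $u,u'\in U$ and $z^{u'}=z_iz^u$. Since $0<u'_i<p$, the two inclusions above give
$$
-1\leq t(u')-t(u)\leq a_i .
$$
So $t$ is $a_i$-Lipschitz in the variable $u_i$. Its variance in this variable alone is thus at most $a_i^2\Var u_i$.

By the Efron-Stein inequality \cite{ES}, the variance of a function of independent variables is at most the sum of its mean variances in the single variables. Hence $\Var t\leq\sum a_i^2\Var u_i=\Var\ell$. Letting $p\to\infty$ in Lemma \ref{frob}, we get $e_S(C)\leq0$.
\end{proof}

Without a hypothesis on $T_M$, we will use the following inequality.

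\begin{lemma}\label{calculus}
Let $v=v(\xi)$ be a nondecreasing $\Lambda$-Lipschitz function on $[0,1]$, and put $R=v(1)-v(0)$. If $\Var(\xi-v)>\Var\xi$, then
\begin{equation}\label{three}
R>1,\qquad\Lambda>2,\qquad\frac1R+\frac1\Lambda<\frac32-\frac1{\sqrt6}<1.092 .
\end{equation}
\end{lemma}

\begin{proof}
By hypothesis the number
$$
\Phi=\Var v-2\Cov(v,\xi)=\iint_{\xi<\xi'}\big(v(\xi')-v(\xi)\big)\big(v(\xi')-v(\xi)-1\big)\,d\xi\,d\xi'
$$
is positive. So $\Lambda\geq R>1$.

Let $x,x'$ be independent random variables with law $dv/R$. Writing $v-v(0)$ as an average of step functions, we find
$$
\Var v=R^2\,\EE(\min\{x,x'\}-xx'),\qquad 2\Cov(v,\xi)=R\,\EE(x-x^2).
$$
Hence
$$
\frac\Phi R=(R-1)\,\EE x\,(1-\EE x)+\Var x-\frac R2\,\EE|x-x'| .
$$

Put $w=R/\Lambda$. By the Lipschitz condition we may write $x=wy+z(y)$, with $y$ uniform on $[0,1]$ and $z:[0,1]\to[0,1-w]$ nondecreasing. Then $|x-x'|=w\eta+\zeta$, where $\eta=|y-y'|$ and $\zeta=|z(y)-z(y')|$. We have
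$$
\EE\eta=\tfrac13,\quad\EE\eta^2=\tfrac16,\quad\EE(\eta\zeta)=2\Cov(y,z)=\tfrac12\EE\zeta,\quad\EE\zeta^2\leq(1-w)\EE\zeta .
$$
So $\Var x=\frac12\EE(w\eta+\zeta)^2\leq\frac{w^2}{12}+\frac12\EE\zeta$. Since $R>1$, it follows that
$$
0<\frac\Phi R\leq\frac{R-1}4+\frac{w^2}{12}-\frac{Rw}6 .
$$
The positivity of the right hand side is equivalent to
$$
\left(1-\frac1\Lambda\right)^2>\frac14+3\left(\frac1R-\frac12\right)^2 .
$$
Thus $\Lambda>2$. By Cauchy-Schwarz we also get $1-\frac1\Lambda>\frac1{\sqrt6}+\frac1R-\frac12$.
\end{proof}

\begin{notations}\label{notsurf}
Let $S$ be an integral hyperplane section of a smooth threefold $X$ of degree $n$, and let $\nu:\overline S\to S$ be the normalization.

\smallskip
$(i)$ Let $\delta$ be the degree of $\nu_*\cO_{\overline S}/\cO_S$, a sheaf of dimension $\leq1$. For a nonzero ideal $\mathfrak a\subset\cO_S$, let $\deg\mathfrak a$ be the degree of $\cO_S/\mathfrak a$. Let $\odeg\mathfrak a$ be the degree of the divisorial part of $\mathfrak a\cO_{\overline S}$. At a point of codimension one, $\mathfrak a\cO_{\overline S}$ is generated by one element of $\mathfrak a$. This gives
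\begin{equation}\label{degs}
\odeg\mathfrak a-\delta\leq\deg\mathfrak a\leq\odeg\mathfrak a .
\end{equation}

\smallskip
$(ii)$ Let $\mathfrak j\subset\cO_S$ be the Jacobian ideal, so that $\mathfrak j(1)$ is the image of $T_X\to\cO_S(1)$. For a curve $C\subset S$ with ideal $I\subset\cO_S$, put $I^{-1}=\mathcal Hom(I,\cO_S)$ and $\mathfrak t=I\cdot I^{-1}\subset\cO_S$. Set
$$
\Lambda=\frac1n\odeg\mathfrak j,\qquad R=\frac1n\odeg\mathfrak t .
$$

\smallskip
$(iii)$ A general hyperplane section of $S$ has planar singularities $f(x,y)=0$, and their $\delta$-invariants add up to $\delta$. Its dualizing sheaf is generated by $dx/f_y=-dy/f_x$. So, on a branch of multiplicity $\mu$, the order of $(f_x,f_y)$ is the order of the conductor plus $\mu-1$. The orders of the conductor add up to $2\delta$, and the numbers $\mu-1$ add up to at most $\delta$. Therefore
\begin{equation}\label{jac}
n\Lambda\leq3\delta\leq3\pi_X .
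\end{equation}
\end{notations}

\begin{proposition}\label{criterion}
With Notations \ref{notsurf}, if $e_S(C)>0$ then $R$ and $\Lambda$ satisfy (\ref{three}).
\end{proposition}

\begin{proof}
We use Notations \ref{notfrob} with $M=X$, spreading out $\nu$ and $I^{-1}$ as well. Now $\cE=\bigoplus_{u=0}^{p-1}J_u(-u)z^u$, for certain ideals $J_u\subset\cO_S$. We claim that
$$
J_u\subset J_{u+1},\qquad\mathfrak j\,J_{u+1}\subset J_u,\qquad\mathfrak t^{[p]}J_{p-1}\subset J_0 .
$$
The first inclusion holds because $\cE$ is an ideal, and the second is (\ref{deriv}). For the third, take local sections $g$ of $I$ and $\varphi$ of $I^{-1}$. The map $\Fr^*\varphi:\Fr^*I\to\Fr^*\cO_S$ respects the filtrations, whose steps are the kernels of the powers of $f_1$. On $J_u$ it induces multiplication by $\varphi^p$, as one sees at the generic point. So $\varphi^pJ_u\subset\cO_S$. Since $g^p\in J_0$, we get $(g\varphi)^pJ_u\subset J_0$.

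Put $\lambda_u=\frac1n\odeg J_u$. The claim gives
$$
0\leq\lambda_u-\lambda_{u+1}\leq\Lambda,\qquad\lambda_0-\lambda_{p-1}\leq pR .
$$
Lemma \ref{frob} applies to $t(u)=u+\frac1n\deg J_u$, which equals $u+\lambda_u+O(1)$ by (\ref{degs}).

Interpolate linearly the function $u/p\mapsto(\lambda_0-\lambda_u)/p$, and extend it by a constant to $[0,1]$. By Arzel\`a-Ascoli, along a sequence $p\to\infty$ these functions converge uniformly. The limit $v$ is nondecreasing and $\Lambda$-Lipschitz, with $v(1)-v(0)\leq R$. Lemma \ref{frob} gives
$$
0<e_S(C)\leq\frac n2\left(\Var(\xi-v)-\Var\xi\right).
$$
We conclude by Lemma \ref{calculus}, since (\ref{three}) remains true when $R$ increases.
\end{proof}

\section{The genus of a curve on a hyperplane section, when $K_X\leq0$.}

This section is devoted to the following statement, which has no assumption on the degree.

\begin{proposition}\label{cysurf}
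Assume $(*)$, with $X$ smooth and $k\leq0$. Then $e(C)\leq0$ for every curve $C$ contained in a hyperplane section $S$ of $X$.
\end{proposition}

\begin{proof}
The surface $S$ is integral, because it generates $\Pic X$. Suppose that $e(C)>0$. By Proposition \ref{criterion}, the inequalities (\ref{three}) hold. In particular $2n<3\pi_X$, by (\ref{jac}).

If $k\leq-2$, this is impossible, because $\pi_X\leq1$. If $k=-1$, then $\pi_X=\frac n2+1$ and $n\geq b=4$, so $n=4$ and $\pi_X=3$. Then $X$ is a quartic hypersurface, and we contradict Theorem \ref{ci}.

From now on $k=0$. Put $h=h^0(\cO_X(1))\geq5$. By Kodaira vanishing and Riemann-Roch,
$$
12h=2n+c_2(X)\cdot H,\qquad\chi(\cO_S(i))=h+\frac n2\,i(i-1).
$$

\smallskip
{\bf Step 1}. {\it A lower bound for $h$.}

\smallskip
The kernel $\mathcal K$ of $T_X\to\mathfrak j(1)$ has rank $3$ and $c_1=-H$. A subsheaf of rank $i\in\{1,2\}$ with $c_1\geq0$ would give a nonzero section of $\bigwedge^iT_X=\Omega_X^{3-i}$. There is none, since $h^2(\cO_X)=h^1(\cO_X)=0$, the Picard group being discrete. So $\mathcal K$ is stable.

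Bogomolov's inequality \cite[Theorem 7.3.1]{HL} gives $6\ch_2(\mathcal K)\cdot H\leq n$. Here
$$
\ch_2(\mathcal K)\cdot H=-c_2(X)\cdot H-\frac n2+\deg\mathfrak j .
$$
By (\ref{degs}) and $\delta\leq\pi_X=n+1$, we have $\deg\mathfrak j\geq n\Lambda-n-1$. It follows that
\begin{equation}\label{bog}
n\Lambda\leq12h+1-\frac n3 .
\end{equation}
The integer $n\Lambda$ is at least $2n+1$. So $n\leq\frac{36}7h$, that is, $h-\frac n8\geq\frac5{14}h$.

\smallskip
{\bf Step 2}. {\it Two linear systems.}

\smallskip
For an integer $i$, put $\mu=i-\frac dn$. By Serre duality and (\ref{excess}),
$$
h^0(I(i))+h^0(I^{-1}(1-i))\geq\chi(I(i))=h+\frac n2\mu(\mu-1)+e(C)>h-\frac n8>0 .
$$
Since $R>1$, we have $H^0(\mathfrak t(1))=0$. Hence, for each $i$, exactly one of the two terms on the left is nonzero.

Take the least $i$ with $H^0(I(i))\neq0$, and set
$$
V_1=H^0(I(i)),\qquad V_2=H^0(I^{-1}(2-i)),\qquad h_j=\dim V_j .
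$$
Then $h_1\geq\chi(I(i))$ and $h_2\geq\chi(I(i-1))$. The sum of these two Euler characteristics is $2h+n(\mu-1)^2+2e(C)$. Therefore
\begin{equation}\label{sections}
h_1+h_2\geq2h+1,\qquad h_1,h_2>\frac5{14}h>1 .
\end{equation}

Choose a resolution of $S$ on which the moving parts $A_j$ of $V_j$ have no base points. Put $m_j=A_j\cdot H$ and $m=m_1+m_2$. The product $W=V_1V_2$ lies in $H^0(\mathfrak t(2))$, and its fixed part has degree $2n-m$. So
\begin{equation}\label{Rm}
R\leq2-\frac mn,\qquad\text{and in particular}\quad m<n .
\end{equation}

If $A_j$ is big, then $A_j^2\geq h_j-2$. Otherwise $A_j$ is composed with a fibration, and it is numerically a sum of at least $h_j-1$ fibres. We distinguish two cases.

\smallskip
(a) $A_1$ and $A_2$ are composed with the same fibration, with general fibre $F$. Then $m\geq(2h-1)\,H\cdot F$.

\smallskip
(b) They are not. If both are big, then $(A_1+A_2)^2\geq(h_1-2)+(h_2-2)+2$. If only one is big, say $A_1$, then $(A_1+A_2)^2\geq h_1-2+2(h_2-1)$. If neither is big, then $(A_1+A_2)^2\geq2(h_1-1)(h_2-1)$. Each of these numbers is at least $h_1+h_2-2$. By the Hodge Index Theorem, $m^2\geq n(2h-1)$.

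\smallskip
In both cases $2h-1\leq m<n$. This excludes $h=5$, where $n=5$. It also excludes $h=6$. Indeed, the self-intersection formula in $\PP^5$ then gives $c_2(X)\cdot H=n(15-n)$, so that $n\in\{8,9\}$.

Hence $h\geq7$ and $n\geq14$, and (\ref{jac}) gives $\Lambda\leq\frac{45}{14}$. By (\ref{three}) we have $R>1.28$. Now (\ref{Rm}) and $m\geq13$ yield
\begin{equation}\label{small}
m<0.72\,n,\qquad n>18 .
\end{equation}

\smallskip
{\bf Step 3}. {\it In case} (a) {\it one has $m\geq3h-2$.}

\smallskip
This is clear if $H\cdot F\geq2$. So assume that the fibres map to lines. Let $B$ be the base of the fibration, and let $P\subset B\times\PP^r$ be the corresponding $\PP^1$-bundle. It maps birationally onto $S$.

If all the lines had a common point, $S$ would lie in the tangent $\PP^3$ of $X$ at that point. Then $\omega_S=\cO_S(1)$ would force $n=5$. Thus $P\to S$ is finite, and it is the normalization $\nu$. The conductor divisor $\Delta\sim H-K_P$ satisfies $\Delta\cdot F=3$.

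We regard $V_1,V_2,W$ as linear systems on $B$ without base points, of degrees $m_1,m_2,m$. Notice that $\dim W\geq h_1+h_2-1\geq2h$. The fixed part $Z$ of $W$ on $P$ satisfies $Z\cdot F=2$. So some curve $\sigma\subset P$ dominating $B$ has larger multiplicity in $\Delta$ than in $Z$.

Let $\epsilon\geq2$ be the multiplicity of $S$ along $\Gamma=\nu(\sigma)$. At a plane curve singularity of multiplicity $\epsilon$, the conductor has order at least $(\epsilon-1)\mu'$ on a branch of multiplicity $\mu'$. Since $\Delta\cdot F=3$, we get $\epsilon\leq4$.

The curve $\Gamma$ is not a line. Otherwise the projection from $\Gamma$ would contract the lines of the ruling, which all meet $\Gamma$. On the blow-up of $X$ along $\Gamma$, with exceptional divisor $E$, we would get
$$
0=(H-E)^2(H-\epsilon E)=n-1-4\epsilon,
$$
contradicting (\ref{small}).

So $\nu^{-1}(\Gamma)$ contains no fibre. For general $x\in\Gamma$, the scheme $\nu^{-1}(x)\subset B\times\{x\}$ is therefore a divisor $D_x$ of degree $\epsilon$ on $B$, which avoids any given finite set.

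The divisor $D_x$ imposes fewer than $\epsilon$ conditions on $W$. Otherwise, by Nakayama's lemma, $W$ would generate $\nu_*\cO_P(2H-Z)$ at $x$. Near $x$ the sheaf $\nu_*\cO_P(-Z)$ would then lie in $\cO_S$, hence in the conductor. This contradicts the choice of $\sigma$.

Suppose that the general $D_x$ imposes at most $q$ conditions on a linear system of projective dimension $l$ on $B$. Impose $\lfloor l/q\rfloor$ disjoint divisors $D_x$, and $l-q\lfloor l/q\rfloor$ further points. We see that the degree of the system is at least
\begin{equation}\label{count}
l+(\epsilon-q)\lfloor l/q\rfloor .
\end{equation}
If $\epsilon\leq3$, we apply this to $W$ with $q=\epsilon-1$, and we obtain $m\geq(2h-1)+(h-1)$, as required.

Let $\epsilon=4$. Then $\sigma$ is the only curve over $\Gamma$, and $D_x$ consists of four distinct points, permuted transitively by monodromy. Let $\overline V_j\subset\CC^4$ be the restriction of $V_j$ to $D_x$, trivialized so that it contains $(1,1,1,1)$. We know that $\dim\overline V_1\overline V_2\leq3$.

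If both $\overline V_j$ have dimension $\leq2$, then (\ref{count}) gives $m_j\geq2h_j-3$, and so $m\geq4h-4$.

Otherwise we may assume that $\overline V_1$ is a hyperplane, and then $\overline V_1\overline V_2=\overline V_1$. By monodromy, all four coefficients of an equation of $\overline V_1$ are nonzero. So the only diagonal matrices preserving $\overline V_1$ are the scalars, and $\dim\overline V_2=1$. By (\ref{count}) and (\ref{sections}),
$$
m\geq\left(\frac43h_1-2\right)+4(h_2-1)\geq\frac43(2h+1)+\frac83\cdot\frac{5h}{14}-6\geq3h-2 .
$$

\smallskip
{\bf Step 4}. {\it Conclusion.}

\smallskip
Recall that $h\geq7$. In case (a), Step 3 gives
$$
12h+1\leq\frac{85}{19}(3h-2)\leq\frac{19}4m .
$$
In case (b), (\ref{small}) gives $2h-1\leq m^2/n<0.72\,m$, and so
$$
12h+1\leq\frac{85}{13}(2h-1)\leq\frac{19}4m .
$$
In both cases (\ref{bog}) and (\ref{Rm}) yield $\Lambda+\frac{19}4R\leq\frac{55}6$. By Cauchy-Schwarz,
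$$
\frac1\Lambda+\frac1R\geq\frac6{55}\left(1+\frac{\sqrt{19}}2\right)^2>1.1 .
$$
This contradicts (\ref{three}).
\end{proof}

\section{The genus of a curve on a threefold.}

Here we prove Theorem \ref{main} and Corollary \ref{cy}. We assume $(*)$, and $X$ may be singular.

\begin{notations}
$(i)$ We use (\ref{excess}) for all closed subschemes of dimension $\leq1$. Thus
$$
e(C)=-\chi(\cO_C)-\frac{d^2}{2n}-\frac{k+1}2\,d,
$$
and $e(C)\leq0$ when $d=0$. Since $-\chi(\cO_C)=(k+l)d-\chi(\cO_C(k+l))$, for every integer $l$ we have
\begin{equation}\label{vanish}
H^1(\cO_C(k+l))=0\quad\implies\quad e(C)\leq d\left(l-3+\frac b2-\frac d{2n}\right).
\end{equation}

\smallskip
$(ii)$ Given $S\in|aH|$, put $C'=C\cap S$, and let $C''$ be the scheme with ideal $\cI_C:\cI_S$. Let $d'$ and $d''$ be their degrees. The exact sequence $0\to\cO_{C''}(-a)\to\cO_C\to\cO_{C'}\to0$ gives $d=d'+d''$ and
\begin{equation}\label{residual}
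e(C)=e(C')+e(C'')-d''\left(\frac{d'}n-a\right).
\end{equation}

\smallskip
$(iii)$ The direct image of the canonical sheaf of a resolution of $X$ has finite colength in $\cO_X(k)$. So Grauert-Riemenschneider vanishing gives
\begin{equation}\label{kodaira}
H^i(\cO_X(k+l))=0\qquad\text{for } i\geq1,\ l\geq1 .
\end{equation}
\end{notations}

\begin{lemma}\label{reider}
Let $C\subset X$ be a curve of degree $d$. Let $l>2\sqrt{d/n}$ be an integer such that $H^1(\cO_C(k+l))\neq0$. Then there are integers $1\leq a\leq a_0<l/2$ and an integral surface $S\in|aH|$ with
$$
na_0(l-a_0)\leq d,\qquad\deg(C\cap S)\geq na(l-a_0).
$$
\end{lemma}

\begin{proof}
Take a subcurve $C_0\subset C$ of least degree with $H^1(\cO_{C_0}(k+l))\neq0$. We may assume that $C_0$ is Cohen-Macaulay. Let $\eta$ be a nonzero section of $\omega_{C_0}(-k-l)$. By minimality its annihilator in $\cO_{C_0}$ is zero. So $\eta$ generates this sheaf at the generic points of $C_0$.

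By (\ref{kodaira}) we have $H^1(\cO_{C_0}(k+l))=H^2(\cI_{C_0}(k+l))$. By duality on $X$, the section $\eta$ then comes from a morphism $\cI_{C_0}(k+l)\to\omega_X^\bullet[-2]$, where $\omega_X^\bullet$ is the dualizing complex. On the smooth locus this morphism is an extension
$$
0\to\cO\to\mathcal F\to\cI_{C_0}(l)\to0
$$
with local class $\eta$. Hence $\mathcal F$ is locally free outside a finite set. We extend it to a reflexive sheaf on $X$.

We have $c_1(\mathcal F)^2\cdot H=nl^2>4\deg C_0=4c_2(\mathcal F)\cdot H$. A general surface of large degree in $X$ is smooth. By Flenner's restriction theorem and Bogomolov's inequality \cite[Theorems 7.1.1 and 3.4.1]{HL}, the sheaf $\mathcal F$ is unstable. By $(*)$, it has a saturated subsheaf $\cO_X(l-a_0)$ with $a_0<l/2$.

This subsheaf maps nontrivially to $\cI_{C_0}(l)$, so $C_0$ lies on a divisor $D\in|a_0H|$. Moreover,
$$
0\leq c_2(\mathcal F(a_0-l))\cdot H=\deg C_0-na_0(l-a_0).
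$$
Thus $d\geq\deg(C\cap D)\geq na_0(l-a_0)$. The function $D\mapsto\deg(C\cap D)$ is subadditive, so some integral component $S$ of $D$ has the required property.
\end{proof}

\begin{lemma}\label{onsurface}
Let $S\in|aH|$ be integral, and let $C\subset S$ be a curve of degree $d$. Then
\begin{equation}\label{rough}
e(C)\leq d\left(\frac b2-2+a-\frac{(a-1)d}{2an}\right).
\end{equation}
If $a=1$, one also has $e(C)\leq\frac12nb^2$.
\end{lemma}

\begin{proof}
Put $s=an$ and $w=k+a+1$. Let $I\subset\cO_S$ be the ideal of $C$. A general hyperplane section $\Sigma$ of $S$ is integral, with $\omega_\Sigma=\cO_\Sigma(w)$. The dual $L$ of $I|_\Sigma$ is torsion-free, of rank $1$ and degree $d$.

By (\ref{kodaira}) we have $H^1(\cO_S(w))=0$. Therefore
$$
-\chi(\cO_C)-wd\leq h^1(\cO_C(w))\leq h^2(I(w))\leq\sum_{i\geq1}h^1(I|_\Sigma(w+i))=\sum_{i=1}^qh^0(L(-i)),
$$
where $q=\lfloor d/s\rfloor$. Since $h^0(L(-i))\leq d-is+1$ and $s\geq2$, the last sum is at most $qd-\frac s2q^2\leq\frac{d^2}{2s}$. This is (\ref{rough}).

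Let $a=1$. Then $h^0(L(-i))=d-in-\frac{wn}2+h^1(L(-i))$. For $i\leq q$ the last term is at most $\pi_X$. It vanishes unless $d-in\leq wn$, which happens for at most $w+1$ such values of $i$. Since $qn>d-n$ and $w+1=b-2\geq0$, the sum is at most
$$
\frac{d^2}{2n}-\frac{w+1}2(d-n)+(w+1)\pi_X .
$$
Hence $e(C)\leq(w+1)\left(\frac n2+\pi_X\right)=\frac n2(b-2)^2+b-2\leq\frac12nb^2$.
\end{proof}

\begin{lemma}\label{linear}
Every closed subscheme $C\subset X$ of dimension $\leq1$ and degree $d$ satisfies $e(C)\leq\frac12bd$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being clear. Put $l=\lfloor2\sqrt{d/n}\rfloor+1$, so that $l\leq\frac d{2n}+3$. If $H^1(\cO_C(k+l))=0$, we conclude by (\ref{vanish}).

Otherwise take $S$ as in Lemma \ref{reider}. Since $l-a_0\geq2$, we have $d'\geq2an$. Then (\ref{rough}) gives $e(C')\leq\frac12bd'$, and (\ref{residual}) gives $e(C)\leq e(C')+e(C'')$. The induction hypothesis applies to $C''$.
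\end{proof}

\begin{proposition}\label{reduction}
Let $C\subset X$ be a curve of degree $d\geq d_0$ with $e(C)>0$. There is a hyperplane section $S$ such that $C\cap S$ is a curve and $e(C)\leq e(C\cap S)$.
\end{proposition}

\begin{proof}
Put $x=d/n$ and $l=\lfloor(x-b)/2\rfloor+3$. By (\ref{vanish}) we have $H^1(\cO_C(k+l))\neq0$. Since $x\geq3b+6\geq2b+8$, we have
$$
l\geq b+6,\qquad l>\frac x4+4\geq2\sqrt x .
$$
Take $a$, $a_0$ and $S$ as in Lemma \ref{reider}. If $a_0\geq4$, then $a_0(l-a_0)\geq4(l-4)>x$, which is impossible. So $a\leq a_0\leq3$ and $d'/n\geq a(b+3)$.

Now (\ref{residual}) and Lemma \ref{linear} give $e(C)\leq e(C')$. For $a=2$ or $a=3$, (\ref{rough}) would give $e(C')<0$. Hence $a=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $d<d_0$, Lemma \ref{linear} gives $e(C)\leq\frac12bd_0=\frac32nb(b+2)$. If $d\geq d_0$, Proposition \ref{reduction} and Lemma \ref{onsurface} give $e(C)\leq\frac12nb^2$. This proves 1).

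For 2), by Proposition \ref{reduction} it is enough to show that $e(C)\leq0$ for curves on a hyperplane section. If $X$ is smooth and $k\leq0$, this is Proposition \ref{cysurf}. If $X$ is a complete intersection in a homogeneous variety $M$, it is Theorem \ref{ci}: the hyperplane sections of $X$ are integral, and $T_M$ is globally generated. Equality holds for the intersection of $X$ with a general hyperplane and a general hypersurface of degree $d/n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cy}]
Here $b=5$ and $d_0=21n$, so the first assertion is part of Theorem \ref{main}.

For the second we argue as in \cite[Section 6]{Liu}. Let $Z=1+\sum Z_d(q)t^d$ be the series of stable pair invariants, and write $\log Z=\sum F_d(q)t^d$. By \cite{PT}, \cite{Pardon} and M\"obius inversion, the series
$$
\sum_g(-1)^{g-1}\,\mathsf{GV}_{g,d}\left((-q)^{1/2}-(-q)^{-1/2}\right)^{2g-2}
$$
is a linear combination of the series $F_{d/j}(-(-q)^j)$, for $j$ dividing $d$. Put $\phi(d)=\frac{d^2}{2n}+\frac d2$. It suffices to show that, for $d\geq26n$, each of these has a pole of order at most $\phi(d)$ at $q=0$.

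A stable pair supported on $C$ has Euler characteristic at least $\chi(\cO_C)$. So the pole of $Z_d$ has order at most $\phi(d)+\frac52d$ by Lemma \ref{linear}, and at most $\phi(d)$ for $d\geq21n$. For a partition $d=\sum d_i$ we have
$$
\phi(d)-\sum\phi(d_i)=\sum\frac{d_i(d-d_i)}{2n}.
$$
If $d\geq26n$ and $d_i<21n$, the $i$-th summand is at least $\frac52d_i$. Hence the pole of $F_d$ has order at most $\phi(d)+\frac52d$ for every $d$, and at most $\phi(d)$ for $d\geq26n$. This settles $j=1$. For $j\geq2$ the order is at most $\frac{d^2}{2nj}+3d\leq\phi(d)$.
\end{proof}

\section{Threefolds containing curves of positive excess.}

By Proposition \ref{criterion}, a smooth counterexample needs a hyperplane section with $\Lambda>2$. We construct one with normal crossings and a double curve of large degree, starting from the boundary of a toric variety. To make the Picard group cyclic, we use a variant of the Godeaux-Serre construction.

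\begin{proof}[Proof of Theorem \ref{counter}]
Fix an integer $\kappa\geq4$, and put
$$
m=2\kappa+1,\qquad\theta=\frac{\kappa(\kappa+1)}m>\frac\kappa2 .
$$

\smallskip
{\bf Step 1}. {\it A toric variety.}

\smallskip
Consider the lattice $\ZZ^m/\ZZ(1,\dots,1)$, and the vectors $e_I=\sum_{i\in I}e_i$ with $|I|=\kappa$. Their convex hull is a hypersimplex, with the origin in its interior. Let $V$ be the toric variety of the fan over its faces, with torus $T$ and boundary divisors $E_I$. The divisor $E=\sum E_I$ is $\mathbb Q$-Cartier and ample.

The faces of the hypersimplex are obtained by fixing some coordinates at $0$ or $1$. So $e_I$ and $e_{I'}$ span an edge exactly when $|I\cap I'|=\kappa-1$. The faces of dimension $2$ are triangles of two kinds:
\begin{itemize}
\item $\{e_J+e_i\}$, where $|J|=\kappa-1$ and $i$ takes three values outside $J$;
\item $\{e_J-e_i\}$, where $|J|=\kappa+1$ and $i$ takes three values inside $J$.
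\end{itemize}
Take a fourth index $i_0$, outside $J$ in the first case and inside $J$ in the second. The forms $\pm(x_i-x_{i_0})$ are dual to the three vertices, which are therefore part of a basis. Hence the union $V^0$ of the orbits of codimension $\leq3$ is smooth, and $E$ has simple normal crossings on it.

The character $(\kappa+1)\sum_{i\in I}x_i-\kappa\sum_{i\notin I}x_i$ has value $\kappa(\kappa+1)$ at $e_I$, and value $\kappa(\kappa+1)-m$ at the adjacent vertices. Therefore
\begin{equation}\label{toric}
E-E_I\sim_{\mathbb Q}\theta E\qquad\text{on }E_I\cap V^0 .
\end{equation}

\smallskip
{\bf Step 2}. {\it A quotient with cyclic class group.}

\smallskip
Let $T'\subset(\CC^*)^m$ be the torus where the product of the coordinates is $1$. Let $G_0$ be the kernel of the isogeny
$$
T=(\CC^*)^m/\CC^*\to T',\qquad(t_i)\mapsto\left(t_i^m/(t_1\cdots t_m)\right).
$$
Let $\mathfrak A_m$ be the alternating group. The finite group $G=G_0\rtimes\mathfrak A_m$ acts on $V$, and it permutes the divisors $E_I$ transitively.

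We claim that $H^1(G,\CC[T]^*)=0$. First, $H^1(G_0,\CC[T]^*)$ injects into $\Pic T'=0$. So it suffices to show that $H^1(\mathfrak A_m,\CC[T']^*)=0$. We have $\CC[T']^*=\CC^*\times(\ZZ^m/\ZZ)$. Since $\mathfrak A_m$ is perfect, $H^1(\mathfrak A_m,\CC^*)=H^2(\mathfrak A_m,\ZZ)=0$. Since $\ZZ^m$ is a permutation module, $H^1(\mathfrak A_m,\ZZ^m)=0$. The claim follows.

Let $A=\bigoplus_{j\geq0}H^0(V,\cO_V(jE))$, and let $f\in A_1$ be the invariant section defining $E$. Adjoin variables $y_0,\dots,y_7$ and $w_g$, $g\in G$, all of degree $1$. Let $G$ fix the $y_i$, and act on the $w_g$ by the regular representation. Put
$$
V'=\operatorname{Proj}A[y,w],\qquad Q=V'/G .
$$
These are normal projective varieties.

The open set $\{f\neq0\}\subset V'$ is the product of $T$ and an affine space. Its coordinate ring is factorial, with group of units $\CC[T]^*$. By Galois descent \cite[Chapter III]{Samuel}, the class group of its quotient injects into $H^1(G,\CC[T]^*)=0$. So $\Cl Q$ is generated by the prime divisor $\{f=0\}$.

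\smallskip
{\bf Step 3}. {\it The threefold.}

\smallskip
The variety $V'$ contains the total space of $\cO_{V^0}(E)^{\oplus(8+|G|)}$ as an open set. Remove from it the locus $y=0$, and the loci where $w$ lies in an eigenspace of some $g\neq1$. We obtain a smooth open set $\Omega\subset V'$, whose complement has codimension $\geq4$, and on which $G$ acts freely. The line bundle $\cO(1)$ and its sections $f,y_i$ descend to $\Omega/G$. The map $y:\Omega/G\to\PP^7$ is smooth.

Embed $Q$ in a projective space, and let $X$ be a general linear section of dimension $3$. It lies in $\Omega/G$. By Bertini's theorem $X$ is smooth, and $S=X\cap\{f=0\}$ is a reduced divisor with normal crossings.

By \cite{RS}, the class group of a normal complex projective variety of dimension $\geq4$ restricts isomorphically to that of a general hyperplane section. Hence $\Pic X=\ZZ S$.

The subschemes of length $2$ in the fibres of $y$ form a family of dimension $2\dim Q-7$. Each of them imposes $2(\dim Q-3)$ conditions on the linear section. So $X$ contains none of them, and $y$ embeds $X$. Thus $(f:y)$ embeds $X$ in $\PP^8$ as a threefold satisfying $(*)$, and $S$ is a hyperplane section.

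\smallskip
{\bf Step 4}. {\it The curves.}

\smallskip
The normalization $\overline S$ is smooth, and $\nu:\overline S\to X$ is unramified. Its normal bundle is $N=H-\Delta$, where $\Delta$ is the preimage of the double curve. On the \'etale $G$-cover of $X$, the surface $\overline S$ becomes the disjoint union of the preimages of the $E_I$. So (\ref{toric}) gives the numerical equivalences
$$
\Delta\equiv\theta H,\qquad N\equiv(1-\theta)H .
$$

The sheaf $\nu_*\cO(-\Delta)$ is the ideal of the double curve in $S$. For $j\geq0$ put $L=\cO(-\Delta-jH)$. Multiplication by a general form of degree $j$ identifies $\nu_*L$ with the ideal of a curve $C\subset S$ of degree $d=n\left(\frac\theta2+j\right)$. We have $L-\frac N2\equiv-\left(\frac dn+\frac12\right)H$.

By Grothendieck-Riemann-Roch,
$$
\ch_3(\nu_*L)=\frac12\left(L-\frac N2\right)^2+\frac{N^2}{24}
=\frac{d^2}{2n}+\frac d2+\frac n8+\frac{n(\theta-1)^2}{24}.
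$$
On the other hand, $\ch_3(\cO_S)=\frac n6$ and $\ch_3(\cO_C)=\chi(\cO_C)+\frac{kd}2$. It follows that
$$
e(C)=\frac{\theta(\theta-2)}{24}\,n
$$
for every $j\geq0$. This number is positive, and it exceeds $\gamma n$ when $\kappa$ is large.
\end{proof}

\begin{remark}
$(i)$ Let $c(n)$ be the supremum of $e(C)$ over all curves in all threefolds of degree $n$ satisfying $(*)$. Theorems \ref{main} and \ref{counter} show that $c(n)=O(n^3)$ and that $c(n)/n$ is unbounded. We do not know the exact order of growth.

\smallskip
$(ii)$ Proposition \ref{cysurf} holds in every degree. So a counterexample to the Castelnuovo bound conjecture on a Calabi-Yau threefold satisfying $(*)$ would have degree less than $21n$, and it would lie on no surface of $|H|$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{D} V. Di Gennaro, {\it Hierarchical structure of the family of curves with maximal genus verifying flag conditions}, Proc. Amer. Math. Soc. {\bf 136} (2008), 791--799.

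\bibitem{DRS} V. Di Gennaro, A. Rapagnetta, P. Sabatino, {\it On the genus of a curve in a projective $3$-fold}, arXiv:2601.17852.

\bibitem{DRS2} V. Di Gennaro, A. Rapagnetta, P. Sabatino, {\it The genus of a curve on Calabi-Yau threefolds}, arXiv:2610.25065.

\bibitem{ES} B. Efron, C. Stein, {\it The jackknife estimate of variance}, Ann. Statist. {\bf 9} (1981), 586--596.

\bibitem{Gieseker} D. Gieseker, {\it On a theorem of Bogomolov on Chern classes of stable bundles}, Amer. J. Math. {\bf 101} (1979), 77--85.

\bibitem{Harris} J. Harris, {\it The genus of space curves}, Math. Ann. {\bf 249} (1980), 191--204.

\bibitem{HL} D. Huybrechts, M. Lehn, {\it The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem{LLPZ} C. Li, Z. Liu, A. Perry, X. Zhao, {\it Generalized Bogomolov--Gieseker inequalities via Frobenius}, arXiv:2610.18595.

\bibitem{Liu} Z. Liu, {\it Castelnuovo bound for curves in projective 3-folds}, arXiv:2407.20161.

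\bibitem{PT} R. Pandharipande, R. P. Thomas, {\it Curve counting via stable pairs in the derived category}, Invent. Math. {\bf 178} (2009), 407--447.

\bibitem{Pardon} J. Pardon, {\it Universally counting curves in Calabi--Yau threefolds}, arXiv:2308.02948.

\bibitem{RS} G. V. Ravindra, V. Srinivas, {\it The Grothendieck-Lefschetz theorem for normal projective varieties}, J. Algebraic Geom. {\bf 15} (2006), 563--590.

\bibitem{Reider} I. Reider, {\it Vector bundles of rank $2$ and linear systems on algebraic surfaces}, Ann. of Math. {\bf 127} (1988), 309--316.

\bibitem{Samuel} P. Samuel, {\it Lectures on unique factorization domains}, Tata Institute of Fundamental Research, 1964.

\bibitem{Tramel} R. Tramel, {\it The genus of projective curves on complete intersection surfaces}, arXiv:1408.3543.

\end{thebibliography}

\end{document}
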